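\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bB}{\overleftarrow{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dec}{Dec}
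\allowdisplaybreaks

\begin{document}

\title{\Large\bf Non-uniqueness and the critical oscillation for quadratic backward doubly stochastic differential equations and SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
A scalar backward stochastic differential equation with quadratic growth has a unique bounded solution for a bounded terminal value of any size. We show that this fails for backward doubly stochastic differential equations (BDSDEs, for short), however weak the backward noise is. Let $\alpha\in(0,1)$ bound the squared Lipschitz constant of the noise coefficient in $z$, and normalize the generator by $|f|+|z||\partial_zf|\le|z|^2$. We prove that there is a finite positive critical oscillation $\Lambda(\alpha)$ of the terminal value, and that $\Lambda(\alpha)\sim\log(1/\alpha)$ as $\alpha\to0$. Below it, bounded solutions are unique. Above it, there are equations with several bounded solutions. The examples that give the sharp upper bound come from a uniformly parabolic stochastic partial differential equation (SPDE, for short) on the circle, with deterministic coefficients that are smooth for positive times, which has infinitely many bounded solutions. We also prove comparison for data of any size when the noise coefficient is asymptotically homogeneous in $z$.

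\medskip
\noindent{\bf Key words:} backward doubly stochastic differential equation, stochastic partial differential equation, quadratic growth, comparison theorem, non-uniqueness, gradient noise.

\medskip
\noindent{\bf AMS subject classifications.} 60H10, 60H15, 35A02.

\section{Introduction}

Pardoux--Peng \cite{PP94} introduced BDSDEs in order to carry the nonlinear Feynman--Kac formula from deterministic equations over to SPDEs. We begin by setting out the equations and the question that we answer.

\medskip
Fix $T>0$ and independent Brownian motions $W$ and $B$ in $\R^d$ and $\R^l$. Let $\sF_t=\sF^W_t\vee\sF^B_{t,T}$ be the completed $\sigma$-field generated by the past of $W$ and the future increments of $B$. A scalar BDSDE with parameters $(f,g,\xi)$ reads
\begin{equation}\label{BDSDE}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds+\int_t^Tg(s,Y_s,Z_s)\,d\bB_s-\int_t^TZ_s\,dW_s,\qquad 0\le t\le T.
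\end{equation}
Here $(Y_t,Z_t)$ is $\sF_t$-measurable and $d\bB$ is a backward It\^o integral. In the simplest Markovian case, $Y_t=u(T-t,x+W_t)$, where $u$ solves
\begin{equation}\label{SPDE}
du=\big[\tfrac12u_{xx}+f(s,x,u_x)\big]ds+g(s,x,u_x)\,d\hat B_s,\qquad u(0,\cdot)=h,
\end{equation}
and $\hat B_s=B_T-B_{T-s}$. For Lipschitz coefficients with $|\partial_zg|^2\le\alpha<1$, well-posedness was proved in \cite{PP94}. Bally--Matoussi \cite{BM} made the link with Sobolev solutions, and Shi--Gu--Liu \cite{SGL} proved comparison.

\medskip
When $g=0$, equation \eqref{BDSDE} is a backward stochastic differential equation (BSDE, for short). For generators of quadratic growth in $z$, the basic result is due to Kobylanski \cite{K}. Under natural bounds on the derivatives of $f$, every bounded terminal value, \emph{however large}, gives exactly one bounded solution. Her uniqueness proof adapts a change of variable of Barles--Murat \cite{BaMu}; see also \cite{BBGK} for quasilinear elliptic equations. Briand--Hu \cite{BH} treated unbounded terminal values and convex generators. Diehl--Friz \cite{DF} added a rough driver whose coefficient does not depend on $z$.

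\medskip
The study of quadratic BDSDEs was opened by Hu--Wen--Xiong \cite{HWX}. Assuming $|g|^2\le\alpha|z|^2$, they state existence, comparison and stability for all bounded terminal values, and uniqueness for the associated SPDE. Gao--Hu--Wen \cite{GHW} continue this program, also with reflection, and again obtain uniqueness through a change of variable. However, a change of variable does not preserve the Lipschitz property of a general $g$ (see Example \ref{ex}). The proof of comparison in \cite{HWX} therefore does not cover noise that is genuinely nonlinear in $z$, and one must ask whether Kobylanski's theorem holds for BDSDEs at all.

\medskip
In this paper, we show that it does not, and we locate the point where it fails. First, we prove comparison, with a quantitative stability estimate, whenever the range of the solutions is shorter than an explicit constant (see Theorem \ref{comparison}). The constant is governed by $g-\partial_zg\,z$, and it is infinite when this expression is $o(|z|)$. Second, for every $\alpha\in(0,1)$ we construct an SPDE \eqref{SPDE} on the circle that has infinitely many bounded solutions (see Theorem \ref{nonunique}). One solution is the heat flow of $h$, and each of the others differs from it almost surely. The corresponding BDSDE satisfies all the hypotheses of the comparison theorem of \cite{HWX}, which is thus false as stated. Without the noise, the same equation has at most one bounded solution. Third, the two results match. Let $\Lambda(\alpha)$ be the largest oscillation of $\xi$ up to which uniqueness always holds under the conditions
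\begin{equation}\label{class}
|f(t,z)|+|z|\,|\partial_zf(t,z)|\le|z|^2,\qquad g(t,0)=0,\qquad|\partial_zg(t,z)|^2\le\alpha.
\end{equation}
Then (see Theorem \ref{critical})
\[
0<\Lambda(\alpha)<\infty\quad\text{for all }\alpha\in(0,1),\qquad\qquad\lim_{\alpha\to0}\frac{\Lambda(\alpha)}{\log(1/\alpha)}=1.
\]
The mechanism has no analogue for BSDEs. It uses the fact that $Z_t$ depends on the future of $B$, so that the generator can write information about this future into the path of $W$.

\medskip
Section \ref{S2} collects the tools that we need. Section \ref{S3} contains the comparison theorem, and Section \ref{S4} the non-uniqueness theorem for SPDEs. In Section \ref{S5} we pass to BDSDEs and determine the critical oscillation. Section \ref{S6} lists what remains open.

\section{Preliminaries}\label{S2}

Let $L^p_{\mathbb F}$ be the space of measurable processes $\phi$ such that $\phi_t$ is $\sF_t$-measurable and $\E\int_0^T|\phi_t|^pdt<\infty$. The coefficients of \eqref{BDSDE} are jointly measurable, and $\sF_t$-measurable at time $t$. We write $\osc\xi=\operatorname{ess\,sup}\xi-\operatorname{ess\,inf}\xi$, and $|\partial_zg|$ is the operator norm.

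\begin{definition}
A \emph{bounded solution} of \eqref{BDSDE} is a pair $(Y,Z)\in L^2_{\mathbb F}\times L^2_{\mathbb F}$ that satisfies \eqref{BDSDE}, such that $Y$ is bounded and continuous, $f(\cdot,Y,Z)\in L^1_{\mathbb F}$ and $g(\cdot,Y,Z)\in L^2_{\mathbb F}$.
\end{definition}

We recall It\^o's formula from \cite[Lemma 1.3]{PP94}. It is stated there for $F\in L^2_{\mathbb F}$, but the proof uses only that the drift has finite variation.

\begin{proposition}\label{ito}
Let $Y\in L^2_{\mathbb F}$ be a bounded continuous $\R^k$-valued process such that $Y_t=Y_T+\int_t^TF\,ds+\int_t^TG\,d\bB-\int_t^TZ\,dW$, with $F\in L^1_{\mathbb F}$ and $G,Z\in L^2_{\mathbb F}$. Then, for $\Phi\in C^2(\R^k)$,
\begin{align*}
\Phi(Y_t)=\Phi(Y_T)&+\int_t^T\Big(\Phi'(Y)F+\tfrac12\operatorname{Tr}\big[\Phi''(Y)(GG^\top-ZZ^\top)\big]\Big)ds\\
&+\int_t^T\Phi'(Y)G\,d\bB-\int_t^T\Phi'(Y)Z\,dW.
\end{align*}
\end{proposition}

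The next lemma is a case of the a priori estimate of \cite{HWX}.

\begin{lemma}\label{maxp}
If $|f|\le K|z|^2$ and $|g|^2\le\alpha|z|^2$ with $\alpha<1$, then every bounded solution of \eqref{BDSDE} satisfies $\operatorname{ess\,inf}\xi\le Y\le\operatorname{ess\,sup}\xi$.
\end{lemma}

\begin{proof}
Put $c=2K/(1-\alpha)$ and $\Phi(y)=(e^{cy}-1-cy-\frac12c^2y^2)\one_{\{y>0\}}$. Since $\Phi''\ge c\Phi'\ge0$, It\^o's formula gives $\E\Phi(Y_t-\operatorname{ess\,sup}\xi)\le0$. The lower bound is symmetric.
\end{proof}

We consider \eqref{SPDE} on $\T=\R/\Z$, with $l=1$ and the filtration $\sG_s=\sF^B_{T-s,T}$. Let $P_s$ be the semigroup of $\frac12\partial_x^2$. Let $\mathscr H(s',s'')$ be the space of adapted processes in
\[
L^2\big(\Omega;C([s',s''];L^2(\T))\big)\cap L^2\big(\Omega\times(s',s'');H^1(\T)\big).
\]
A \emph{bounded solution} of \eqref{SPDE} is a bounded $u\in\mathscr H(0,T)$ that satisfies the equation when tested against smooth functions of $x$.

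\begin{proposition}\label{lip}
Suppose that on $[s',s'']$ the coefficients of \eqref{SPDE} vanish at $z=0$, that $f$ is uniformly Lipschitz in $z$, and that $|\partial_zg|^2\le\alpha<1$.
\begin{enumerate}[\rm(i)]
\item Each $\sG_{s'}$-measurable initial value in $L^2(\Omega\times\T)$ gives a unique solution $u\in\mathscr H(s',s'')$, which depends continuously on that value.
\item Let $\underline u\in\mathscr H(s',s'')$ satisfy $d\underline u=(\frac12\underline u_{xx}+F)ds+G\,d\hat B$ up to a stopping time $\hat s$, with square integrable $F$ and $G$. Suppose that $\underline u(s')\le u(s')$, and that $F\le f(s,x,\underline u_x)$ and $G=g(s,x,\underline u_x)$ a.e.\ on $\{\underline u>u,\ s\le\hat s\}$. Then $\underline u\le u$ on $[s',\hat s]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is the variational theory of \cite{KR}. For (ii), put $w=(\underline u-u)^+$. By It\^o's formula for the positive part (see \cite{Kr}), the drift of $\|w\|_{L^2}^2$ is at most $-(1-\alpha)\|w_x\|_{L^2}^2+C\|w\|_{L^2}\|w_x\|_{L^2}$. Gronwall's inequality gives $w=0$.
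\end{proof}

Finally, we need Shannon's coding theorem with exponentially small error (see \cite[Section 5.6]{G}).

\begin{proposition}\label{code}
For $p\in(\frac12,1)$ there are $c_0>0$ and $N_0$ with the following property. If $N\ge N_0$ and $M\le e^{c_0N}$, then there are words $\mathsf c(1),\dots,\mathsf c(M)\in\{0,1\}^N$ and a map $\Dec:\{0,1\}^N\to\{1,\dots,M\}$ such that, for every $\mu$, the word obtained by flipping each letter of $\mathsf c(\mu)$ independently with probability $1-p$ is mapped to $\mu$ with probability at least $1-e^{-c_0N}$.
\end{proposition}

\section{Comparison Theorem}\label{S3}

In this section we find how far the method of \cite{BaMu,K} reaches for BDSDEs. We first look at what a change of variable does to the noise.

\begin{example}\label{ex}
Let $\mu\in C^1(I)$ on an interval $I$. Let $w>0$ solve $w'=\mu w$, and let $\Phi'=1/w$. If $(Y,Z)$ solves \eqref{BDSDE} and $Y$ takes values in $I$, then by It\^o's formula $(\Phi(Y),Z/w(Y))$ solves the BDSDE with coefficients
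\begin{equation}\label{tilde}
\tilde f(t,\tilde y,\tilde z)=\frac1{w(y)}\Big(f+\frac{\mu(y)}2\big(|z|^2-|g|^2\big)\Big),\qquad\tilde g(t,\tilde y,\tilde z)=\frac g{w(y)}.
\end{equation}
Here $\tilde y=\Phi(y)$, $z=w(y)\tilde z$, and $f,g$ are evaluated at $(t,y,z)$. Since $\partial_{\tilde y}=w(\partial_y+\mu z\cdot\partial_z)$ and $\partial_{\tilde z}=w\partial_z$,
\begin{equation}\label{gder}
\partial_{\tilde y}\tilde g=\partial_yg-\mu\,(g-\partial_zg\,z),\qquad\partial_{\tilde z}\tilde g=\partial_zg.
\end{equation}
For $g=\sqrt\alpha\sin z$, the first derivative is unbounded wherever $\mu\ne0$. The proof of comparison in \cite{HWX} omits the term $\mu\,\partial_zg\,z$ and takes $\partial_{\tilde y}\tilde g$ to be bounded.
\end{example}

We therefore keep track of the size of $g-\partial_zg\,z$.

\begin{assumption}\label{A}
The coefficients $f$ and $g$ are $C^1$ in $(y,z)$, and $g(t,y,0)=0$. There are a compact interval $I$, constants $K>0$, $\alpha\in(0,1)$ and $\kappa\in[0,2)$, a deterministic $k\in L^2(0,T)$ and, for each $\e>0$, a deterministic $l_\e\in L^1(0,T)$, such that for $y\in I$ and $z\in\R^d$,
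\begin{gather*}
|z\cdot\partial_zf-f|\le k(t)^2+K|z|^2,\qquad|\partial_zf|\le k(t)+K|z|,\qquad\partial_yf\le l_\e(t)+\e|z|^2,\\
|\partial_yg|\le k(t),\qquad|\partial_zg|^2\le\alpha,\qquad|g-\partial_zg\,z|\le k(t)+\kappa|z|.
\end{gather*}
\end{assumption}

The last inequality always holds with $\kappa=2\sqrt\alpha$. Define
\begin{equation}\label{L0}
\Lambda_0(\alpha,\kappa)=(1-\alpha)^2\int_0^\infty\frac{dr}{16r^2+r+\kappa^2}.
\end{equation}
Then $\Lambda_0(\alpha,0)=\infty$. Since the denominator is at most $(r+\kappa^2)(1+16r)$,
\begin{equation}\label{L0b}
\Lambda_0(\alpha,\kappa)\ge(1-\alpha)^2\log\frac1{16\kappa^2}\qquad\text{for }0<\kappa<\tfrac14.
\end{equation}

\begin{theorem}[Comparison and stability]\label{comparison}
Let $(f,g)$ satisfy Assumption \ref{A} with $K|I|<\Lambda_0(\alpha,\kappa)$. Then there are $q>2$ and $C>0$ with the following property. If $(Y^1,Z^1)$ and $(Y^2,Z^2)$ are bounded solutions with parameters $(f^1,g,\xi^1)$ and $(f,g,\xi^2)$, and $Y^1,Y^2$ take values in $I$, then for all $t$
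\[
\E\big[((Y^1_t-Y^2_t)^+)^q\big]\le C\,\E\Big[((\xi^1-\xi^2)^+)^q+\int_t^T(f^1-f)^+(s,Y^1_s,Z^1_s)\,ds\Big].
\]
The same holds with negative parts. In particular, \eqref{BDSDE} has at most one bounded solution with values in $I$.
\end{theorem}

\begin{proof}
By monotone convergence in \eqref{L0} we may assume $\kappa>0$. Put $\bar\alpha=1-\alpha$ and $q=1+4/\kappa^2$.

\smallskip
\emph{Step 1. The change of variable.} The maximal solutions of
\begin{equation}\label{ode}
\mu'=-2\bar\alpha^{-2}\big(16\mu^2+K|\mu|+\kappa^2K^2\big)
\end{equation}
live on intervals of length $\Lambda_0(\alpha,\kappa)/K$. Hence \eqref{ode} has a solution on $I$, which we use in \eqref{tilde}. Differentiating,
\begin{align*}
\partial_{\tilde y}\tilde f&=\partial_yf+\mu(z\cdot\partial_zf-f)+\tfrac12(\mu'+\mu^2)(|z|^2-|g|^2)-\mu\,g\cdot\partial_yg+\mu^2g\cdot(g-\partial_zg\,z),\\
\partial_{\tilde z}\tilde f&=\partial_zf+\mu\big(z-(\partial_zg)^\top g\big).
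\end{align*}

\emph{Step 2. A pointwise inequality.} For $\zeta\in\R^d$ put
\[
Q=\partial_{\tilde y}\tilde f+\partial_{\tilde z}\tilde f\cdot\zeta+\tfrac{q-1}2\big(|\partial_{\tilde y}\tilde g+\partial_{\tilde z}\tilde g\,\zeta|^2-|\zeta|^2\big).
\]
We have $|\partial_{\tilde y}\tilde g+\partial_{\tilde z}\tilde g\,\zeta|^2\le\frac2{\bar\alpha}|\partial_{\tilde y}\tilde g|^2+(1-\frac{\bar\alpha}2)|\zeta|^2$. Maximizing over $\zeta$ gives
\[
Q\le\partial_{\tilde y}\tilde f+\frac{\kappa^2}{4\bar\alpha}|\partial_{\tilde z}\tilde f|^2+\frac4{\kappa^2\bar\alpha}|\partial_{\tilde y}\tilde g|^2.
\]
Now use $\mu'<0$, $|g|^2\le\alpha|z|^2$, $\kappa<2$, \eqref{gder} and Assumption \ref{A}. The right side is at most $l_\e+C(k^2+k|z|)+\gamma|z|^2$, where
\begin{align*}
\gamma&=\e+K|\mu|+\frac{\bar\alpha}2\mu'+\frac52\mu^2+\frac{\kappa^2}{4\bar\alpha}(K+2|\mu|)^2+\frac4{\bar\alpha}\mu^2\\
&\le\e+\frac{\bar\alpha}2\mu'+K|\mu|+\frac{15}{\bar\alpha}\mu^2+\frac{\kappa^2K^2}{2\bar\alpha}\ \le\ \e-\frac{\kappa^2K^2}{2\bar\alpha}.
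\end{align*}
For small $\e$, Young's inequality yields $Q\le b(t)$ with a deterministic nonnegative $b\in L^1(0,T)$.

\smallskip
\emph{Step 3. The estimate.} Let $(\hat Y,\hat Z)$ be the difference of the two transformed solutions. Write the differences of $\tilde f$ and of $\tilde g$ as integrals of their derivatives along the segment joining these solutions. Apply Jensen's inequality to the square of the second difference, and use Step 2 with $\zeta=\hat Z/\hat Y$. It follows that the $ds$-integrand in It\^o's formula for $(\hat Y^+)^q$ is at most
\[
q\,b(s)(\hat Y_s^+)^q+C(f^1-f)^+(s,Y^1_s,Z^1_s).
\]
The stochastic integrals have mean zero, and $\Phi$ is increasing and bi-Lipschitz on $I$. So Gronwall's inequality gives the estimate. The same argument applies to $\hat Y^-$. Finally, if the parameters agree then $Y^1=Y^2$, and It\^o's formula for $|Y^1-Y^2|^2$ gives $\bar\alpha\,\E\int_0^T|Z^1-Z^2|^2ds\le0$.
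\end{proof}

\begin{remark}\label{hom}
If $|g-\partial_zg\,z|=o(|z|)$ as $|z|\to\infty$, uniformly in the other variables, then $\kappa$ can be taken arbitrarily small, and comparison holds on every interval $I$. This covers noise that is linear in $z$, and also $g=\sqrt\alpha(\sqrt{1+|z|^2}-1)$.
\end{remark}

\section{Non-uniqueness for SPDEs}\label{S4}

We now show that a restriction on the size of the data is necessary. Throughout this section, $\e\in(0,\frac14)$ and $\alpha\in(0,1)$ are fixed, and $c,C$ denote positive constants that depend \emph{only on $\e$}.

The idea is best described in the time direction of the BDSDE, which runs from coarse spatial scales to fine ones. The function $h$ will be the limit of a bounded martingale with one step at each scale. While the martingale is away from the ends of its range, its steps are large enough for $f$ to bias them. This bias is used to steer the martingale towards the centre, and to write a message that names a future block of time in which $B$ behaves favourably. Near the ends the steps are small and $f$ is too weak. There the noise takes over: it acts only during the block named by the message, and it pushes the martingale back. If the range has length $L$, an excursion to its ends has probability about $e^{-L}$, while one favourable push costs about $1/\alpha$ letters. So the process can sustain itself forever when $e^L$ is large compared with $1/\alpha$, and this produces a second solution. The proof below does not rely on this description.

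The fine mixing of states resembles the laminates of convex integration (see \cite{MS}). The use of a flow to follow transport noise is classical (see \cite{Ku}).

\subsection{Two cell problems}

For $\lambda\in(0,1]$ put $A_\lambda=\{\theta:\dist(\theta,\Z)<\lambda/2\}$ and $H_\lambda(\tau,\cdot)=P_\tau\one_{A_\lambda}$. The periodic heat kernel is even and strictly decreasing on $[0,\frac12]$. Hence, for $\lambda<1$,
\begin{equation}\label{mono}
\partial_\theta H_\lambda(\tau,\theta)\ne0\qquad\text{for }\tau>0,\ \theta\notin\tfrac12\Z.
\end{equation}
The first lemma shows that a small drift can favour either half of a cell.

\begin{lemma}\label{cellS}
There are $0<\tau_S<\tau_S'$, $\Delta\in(0,\frac14)$ and smooth functions $b,F^+,F^-$ on $[\tau_S,\tau_S']\times\T$, depending only on $\e$, with the following properties. The function $b$ has compact support in $(\tau_S,\tau_S')\times(\T\setminus\frac12\Z)$, and $0\le b\le2\Delta|\partial_\theta H_{1/2}|$. Moreover $F^+(\tau_S)=H_{1/2}(\tau_S)$, $F^-(\tau_S)=1-H_{1/2}(\tau_S)$, and
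\[
F^\pm\le1,\qquad F^\pm_\tau\le\tfrac12F^\pm_{\theta\theta}+b|F^\pm_\theta|,\qquad\int_\T F^\pm(\tau_S',\theta)\,d\theta\ge p,
\]
where $p=\frac12(1+\beta)$ and $\beta=(1-2\e)\Delta$.
\end{lemma}

\begin{proof}
Put $S=H_{1/2}$. The energy identity gives $\int_0^\infty\!\int_\T S_\theta^2=\frac14$. Choose $\tau_S,\tau_S'$ and a smooth $\chi_1$ with values in $[0,1]$, supported as $b$ is to be, such that $\iint\chi_1S_\theta^2\ge\frac14(1-\e)$. Let $R$ solve $R_\tau=\frac12R_{\theta\theta}+\chi_1S_\theta^2$ with $R(\tau_S)=0$, and let $C_0$ be the maximum of $|S_\theta R_\theta|$ on $[\tau_S,\tau_S']\times\T$. Define
\[
b=2\Delta\chi_1|S_\theta|,\qquad F^\pm=\tfrac12\pm(S-\tfrac12)+2\Delta R-4\Delta^2C_0(\tau-\tau_S).
\]
The function $b$ is smooth by \eqref{mono}, and
\[
F^\pm_\tau-\tfrac12F^\pm_{\theta\theta}=2\Delta\chi_1S_\theta^2-4\Delta^2C_0\le b\,(|S_\theta|-2\Delta|R_\theta|)\le b|F^\pm_\theta|.
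\]
The maximum principle gives $F^\pm\le1$. The final mean is at least $\frac12+\frac12(1-\e)\Delta-4\Delta^2C_0\tau_S'$, which exceeds $p$ for small $\Delta$.
\end{proof}

The second lemma shows that the noise can do the same on an event of positive probability. Fix a smooth odd $1$-periodic function $\gamma$ with $|\gamma|\le1$ that vanishes near $\frac12\Z$, is nonpositive on $[0,\frac12]$, and equals $-1$ on $[\frac1{20},\frac9{20}]$. Let $\varphi_r$ be its flow on $\R$. Then $|\varphi_r(\theta)-\theta|\le1$, and for every smooth $\Gamma$,
\begin{equation}\label{flow}
\partial_r(\Gamma\circ\varphi_r)=\gamma\,\partial_\theta(\Gamma\circ\varphi_r).
\end{equation}

\begin{lemma}\label{cellR}
There are absolute constants $0<\tau_R<\tau_R'$ and $C_1$, and a fixed $\chi\in C_c^\infty((\tau_R,\tau_R');[0,1])$, with the following properties. For a Brownian motion $\mathsf B$ and $\tau\in[\tau_R,\tau_R']$, put
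\[
r(\tau)=\sqrt\alpha\int_{\tau_R}^\tau\chi\,d\mathsf B,\qquad F(\tau,\theta)=H_{1/3}\big(\tau_R,\varphi_{r(\tau)}(\theta)\big)-C_1(\tau-\tau_R),
\]
and $G=\{\sup|r|<1,\ r(\tau_R')\ge\frac12\}$. Until $|r|$ reaches $1$, we have $|F_\theta|\le C_1$, the martingale part of $dF$ is $\sqrt\alpha\,\chi\gamma F_\theta\,d\mathsf B$, and its drift is at most $\frac12F_{\theta\theta}$. On $G$ we have $\int_\T F(\tau_R',\theta)\,d\theta\ge\frac23>p$. Finally, $p_*:=\PP(G)\ge e^{-C/\alpha}$.
\end{lemma}

\begin{proof}
Choose $\tau_R$ so small that $H_{1/3}(\tau_R,\theta)\ge0.9$ for $|\theta|\le\frac1{20}$. Let $C_1$ bound the first and second derivatives of $(r,\theta)\mapsto H_{1/3}(\tau_R,\varphi_r(\theta))$ for $|r|\le1$. Put $\tau_R'=\tau_R+0.1/C_1$, and take any $\chi\not\equiv0$. The claims on $dF$ follow from It\^o's formula and \eqref{flow}. For $r\ge\frac12$, the map $\varphi_r$ sends $[-\frac9{20},\frac9{20}]$ into $[-\frac1{20},\frac1{20}]$. So on $G$ the final mean is at least $0.81-0.1$.

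Write $r(\tau)=\sqrt\alpha\,\mathsf b(\int_{\tau_R}^\tau\chi^2)$ with a Brownian motion $\mathsf b$, and put $a=\int\chi^2$. The event $G$ occurs if $|\mathsf b(t)-3t/(4a\sqrt\alpha)|<\frac14$ on $[0,a]$. By the Cameron--Martin formula and symmetry, this has probability at least $e^{-9/(32a\alpha)}\PP(\sup_{[0,a]}|\mathsf b|<\frac14)$.
\end{proof}

\subsection{The tree}

Put
\[
\rho=e^{2\beta}\in(1,2),\qquad\varsigma=p\rho^{-1}+(1-p)\rho,\qquad\vartheta=\frac2{1+\varsigma},\qquad c_1=\tfrac12(1-\rho^{-1}).
\]
Since $\varsigma=\cosh2\beta-\beta\sinh2\beta$ and $\tanh\beta<\beta$, we have $\varsigma<1<\vartheta$. Take $c_0,N_0$ from Proposition \ref{code}. Let $M=\lceil2/p_*\rceil$. Let $N\ge N_0$ be the least integer with $c_0N\ge2\log M$, and let $m\ge2$ be the least integer with $\rho^m\ge2N/\log\vartheta$. Then $N\le C/\alpha$ and $2\beta m\le\log(1/\alpha)+C$, so
\begin{equation}\label{size}
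2(m+2)\Delta\le\frac{\log(1/\alpha)}{1-2\e}+C.
\end{equation}
For each $n\ge1$, fix a code of length $nN$ for the messages $1,\dots,M^{n+1}$, with error at most $e^{-c_0nN}$. Define
\[
y_j=j\Delta\ \ (0\le j\le m),\qquad y_j=(m+1-2^{m-j})\Delta\ \ (j\ge m),\qquad y_{-j}=-y_j,\qquad\Psi(j)=\rho^m+\rho^{|j|}.
\]

We build a deterministic rooted tree. A node $\nu$ carries an \emph{epoch} $n\ge1$, a \emph{block} $\mu\in\{1,\dots,M^n\}$, a \emph{level} $j\in\Z$, a binary \emph{word} $a$, a \emph{counter} $i\ge0$ and a \emph{cost} $q>0$. Its \emph{value} is $y_\nu=y_j$. An \emph{initial node} of epoch $n$ has $j=i=0$, the empty word, and $q=\vartheta^{-n/2}$. The root is an initial node with $n=\mu=1$.

A node with $q\ge1$ is a leaf. Any other node has a first child $\nu'$ of weight $\lambda_\nu$ and, except in case (E), a second child $\nu''$ of weight $1-\lambda_\nu$. We give the rules for $j\ge0$; those for $j<0$ are their mirror images. Data that are not mentioned are inherited.
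\begin{itemize}
\item[(W)] \emph{Write}: $j=0$ and $a$ has fewer than $nN$ letters. The children have levels $1$ and $-1$ and words $a1$ and $a0$, and $\lambda_\nu=\frac12$.
\item[(S)] \emph{Steer}: $1\le j<m$. The children have levels $j-1$ and $j+1$, $\lambda_\nu=\frac12$, and
\begin{equation}\label{cost}
q_{\nu'}=\frac{q\,\Psi(j-1)}{\rho^m+\varsigma\rho^j},\qquad q_{\nu''}=\frac{q\,\Psi(j+1)}{\rho^m+\varsigma\rho^j}.
\end{equation}
\item[(R)] \emph{Read}: $j\ge m$ and $c_1q<2^{m-j}$. The children have levels $j-1$ and $j+1$, costs \eqref{cost} and counter $i+1$, and $\lambda_\nu=\frac13$.
\item[(J)] \emph{Jump}: $j\ge m$ and $c_1q\ge2^{m-j}$. The first child has level $j-1$ and cost $q\Psi(j-1)/\Psi(j)$. The second is an \emph{absorbed} leaf, which carries only the value $(m+2)\Delta$. The weight is determined by \eqref{mart} below. It is rational, and $0<1-\lambda_\nu\le2^{m-j}$.
\item[(E)] \emph{End}: $j=0$ and $a$ has $nN$ letters. The only child is an initial node of epoch $n+1$ with block $\Dec(a)$, and $\lambda_\nu=1$.
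\end{itemize}
In all cases,
\begin{equation}\label{mart}
y_\nu=\lambda_\nu y_{\nu'}+(1-\lambda_\nu)y_{\nu''}.
\end{equation}
Put $d_\nu=|y_{\nu'}-y_{\nu''}|$. It equals $2\Delta$ in cases (W) and (S), and $\frac32\,2^{m-|j|}\Delta$ in case (R). The costs \eqref{cost} satisfy
\begin{equation}\label{costmart}
q=p\,q_{\nu'}+(1-p)q_{\nu''},\qquad q_{\nu'}\le q\le q_{\nu''}\le3q.
\end{equation}

\begin{lemma}\label{tree}
Each epoch contains finitely many nodes. A node of epoch $n$ that is not a leaf has $i<n$. For $n\ge2$, every $\mu\le M^n$ is the block of some initial node of epoch $n$.
\end{lemma}

\begin{proof}
Follow $\tilde q=q\Psi(0)/\Psi(j)$ along a branch in epoch $n$. It starts at $\vartheta^{-n/2}$, and $\tilde q\le q<1$ at all nodes other than leaves. A write multiplies it by $\Psi(0)/\Psi(1)\ge\exp(-\rho^{-m})$, so all the writes together multiply it by at least $\vartheta^{-n/2}$. A jump leaves it unchanged. A steer or a read multiplies it by $\Psi(j)/(\rho^m+\varsigma\rho^{|j|})$. This factor exceeds $1$, increases with $|j|$, and is at least $\vartheta$ for $|j|\ge m$. Hence $\vartheta^{i-n}<1$, and the number of steers is bounded. The number of jumps is then bounded too, since a jump lowers $|j|$ and the other moves raise it by at most one.

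For the last claim, choose a word that is decoded as $\mu$. Write it in epoch $n-1$, passing to the first child after each letter. By \eqref{costmart} the cost does not increase, so this branch reaches an end node.
\end{proof}

Next we schedule the nodes. Let $Q_n$ exceed the length of every branch inside epoch $n$. Order the quadruples
\[
(n,\mu,i,t),\qquad n\ge1,\quad1\le\mu\le M^n,\quad0\le i<n,\quad0\le t\le Q_n,
\]
lexicographically, number them $k=1,2,\dots$, and call them \emph{stages}. Those with $t=Q_n$ are \emph{read stages}, so each block of epoch $n$ has $n$ read stages. A node that is not a leaf is assigned to the stage with its own $n,\mu,i$. We take $t=Q_n$ for a read node, and otherwise $t$ is the depth of the node below the initial node of its epoch. Stages increase strictly along branches.

Let $\cN_0$ consist of the root, and obtain $\cN_k$ from $\cN_{k-1}$ by replacing each node of stage $k$ by its children. Each $\cN_k$ is finite, and its elements are leaves or have stage greater than $k$. Let $m_\nu$ be the product of the weights along the branch leading to $\nu$. Put $\eta_k=2^{-k-2}\min_{\nu\in\cN_k}m_\nu$, so that
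\begin{equation}\label{eta}
\bar\eta_k:=\sum_{k'>k}\eta_{k'}\le\tfrac14\min_{\nu\in\cN_k}m_\nu.
\end{equation}

\subsection{The initial value and the coefficients}

We use numbers $D_k\ge1$ and scales $\ell_k$, chosen in the order $D_1,\ell_1,D_2,\ell_2,\dots$. Each $D_k$ is large, depending on the tree and on $k$. Each $\ell_k$ is small, depending also on $T$, $D_k$ and the earlier choices. Only finitely many such requirements are made for each $k$.

The intervals of the grid $\ell_k\Z$ are called \emph{$k$-cells}. Put $E_{\rm root}=\T$, and for $\nu$ of stage $k$ define
\[
E_{\nu'}=E_\nu\cap\{x:x/\ell_k\in A_{\lambda_\nu}\},\qquad E_{\nu''}=E_\nu\setminus E_{\nu'}.
\]
All weights are rational. So we may require that $1/\ell_k$ and $\ell_{k-1}/\ell_k$ be integers, and that each $E_\nu$ with $\nu\in\cN_{k-1}$ be a union of $k$-cells, up to finitely many points. Then the sets $E_\nu$, $\nu\in\cN_k$, partition $\T$, and $|E_\nu|=m_\nu$. By \eqref{mart},
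\[
h_k=\sum_{\nu\in\cN_k}y_\nu\one_{E_\nu}
\]
is a martingale on $\T$, bounded by $(m+2)\Delta$. Let $h$ be its limit and put $U(s)=P_sh$. Note that $h-h_k$ has mean zero on every $(k+1)$-cell.

Let $[\tau_k,\tau_k']$ be $[\tau_R,\tau_R']$ at a read stage and $[\tau_S,\tau_S']$ otherwise. Stage $k$ takes place during the time interval
\[
[s_k,s_k']=[\tau_k\ell_k^2,\tau_k'\ell_k^2].
\]
We require $s_1'\le\min(1,T/4)$ and $s_k'\le s_{k-1}/2$. During stage $k$ we write $\tau=s/\ell_k^2$, $\theta=x/\ell_k$ and $\mathsf B_\tau=\hat B_s/\ell_k$.

We use two elementary heat kernel bounds for $|\phi|\le1$. If $\phi$ has mean zero on every $k$-cell, then it has a primitive bounded by $\ell_k$, so
\begin{equation}\label{heat1}
\|P_s\phi\|_\infty+\sqrt s\,\|\partial_xP_s\phi\|_\infty\le C\ell_k/\sqrt s.
\end{equation}
If $\phi$ vanishes within distance $D_k\ell_k$ of $x$, then
\begin{equation}\label{heat2}
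|P_s\phi(x)|+\ell_k|\partial_xP_s\phi(x)|\le C/D_k\qquad\text{for }s\in[s_k,s_k'].
\end{equation}
Let $\nu$ be a node of stage $k$ and of type (W), (S) or (R). For $s\in[s_k,s_k']$ and $\dist(x,E_\nu^c)\ge D_k\ell_k$, these bounds give
\[
\big|\ell_kU_x-(y_{\nu'}-y_{\nu''})\partial_\theta H_{\lambda_\nu}(\tau,\theta)\big|\le Cm\big(D_k^{-1}+\ell_{k+1}/\ell_k\big).
\]
By \eqref{mono}, we can therefore arrange that at such points
\begin{equation}\label{slope}
cd_\nu\le(1-\e)d_\nu|\partial_\theta H_{\lambda_\nu}|\le\ell_k|U_x|\le C,
\end{equation}
provided that $(\tau,\theta)$ lies in the support of $b$ in cases (W) and (S), or of $\chi\gamma$ in case (R).

Let $\zeta_\nu:\T\to[0,1]$ be smooth, equal to $0$ where $\dist(x,E_\nu^c)\le D_k\ell_k$ and to $1$ where $\dist(x,E_\nu^c)\ge2D_k\ell_k$. Let $\Theta$ be smooth and supported in $[-\e,\e]$, with $|\Theta'|\le1$ and $\Theta(t)=t$ for $|t|\le\e/3$. Put $e_k=1/(kD_k)$ and $\psi_k(t)=\sqrt{t^2+e_k^2}-e_k$. For $s\in[s_k,s_k']$, $\nu$ of stage $k$ and $x\in E_\nu$, define
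\begin{align}
f(s,x,z)&=\ell_k^{-1}\zeta_\nu(x)\,b(\tau,\theta)\,|U_x|\,\psi_k\big(\Theta(z/U_x-1)\big)&&\text{in cases (W) and (S)},\label{deff}\\
g(s,x,z)&=\sqrt\alpha\,\zeta_\nu(x)\,\chi(\tau)\gamma(\theta)\,U_x\,\Theta(z/U_x-1)&&\text{in case (R)}.\label{defg}
\end{align}
Everywhere else, put $f=0$ and $g=0$. By \eqref{slope}, these functions are smooth for $s>0$.

Both functions vanish at $z=U_x$, and both vanish unless $|z|\ge(1-\e)|U_x|$. Also $\ell_k^{-1}\zeta_\nu b\le|U_x|/(1-\e)$, by Lemma \ref{cellS} and \eqref{slope}. Hence $0\le f\le\e U_x^2/(1-\e)\le U_x^2$ and $|\partial_zf|\le|U_x|/(1-\e)$. It follows that
\begin{equation}\label{bounds}
|f|+|z|\,|\partial_zf|\le(1-\e)^{-3}z^2,\qquad g(s,x,0)=0,\qquad|\partial_zg|^2\le\alpha.
\end{equation}
Moreover, $U+\delta$ solves the equation in \eqref{SPDE} for every constant $\delta$, and Proposition \ref{lip} applies on every interval $[s_k,T]$.

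\subsection{Propagation of a lower bound}

For a read stage $k$, let $G_k\in\sG_{s_k'}$ be the event $G$ of Lemma \ref{cellR}. These events are independent and have probability $p_*$. Call a block of epoch $n$ \emph{favourable} if $G_k$ occurs at each of its $n$ read stages. Then
\begin{equation}\label{BC}
\PP(\text{epoch $n$ has no favourable block})=(1-p_*^n)^{M^n}\le e^{-2^n}.
\end{equation}
Let $\mu_n^*$ be the first favourable block of epoch $n$, or $1$ if there is none.

Let $\nu$ be a node with data $(n,\mu,j,a,i,q)$. Let $\Omega_\nu$ be the event that $G_k$ occurs at all the stages $(n,\mu,i',Q_n)$ with $i\le i'<n$, and that every epoch after $n$ has a favourable block. Complete $a$ to a word of length $nN$ by the remaining letters of $\mathsf c(\mu^*_{n+1})$, each flipped independently with probability $1-p$. Let $\pi_\nu$ be the probability, over these flips only, that the result is not decoded as $\mu^*_{n+1}$. Define
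\[
t_n=\sum_{n'\ge n}\big(\vartheta^{-n'/2}+e^{-c_0n'N}\big),\qquad V_\nu=\one_{\Omega_\nu}\big(1-q-\pi_\nu-t_{n+1}\big)^+.
\]
Put $V_\nu=0$ at absorbed leaves, so that $V_\nu=0$ at all leaves. Finally, put
\[
\cV_k=\sum_{\nu\in\cN_k}V_\nu\one_{E_\nu}.
\]
This random function takes values in $[0,1]$. It involves only the events $G_{k'}$ with $k'>k$, so it is $\sG_{s_k}$-measurable.

\begin{lemma}\label{values}
Write $V'=V_{\nu'}$ and $V''=V_{\nu''}$, with $V''=0$ in case {\rm(E)}.
\begin{enumerate}[\rm(i)]
\item At an initial node of epoch $n$, $V_\nu\ge\one_{\Omega_\nu}(1-t_n)$.
\item In cases {\rm(W)} and {\rm(S)}, $V_\nu\le p\max(V',V'')+(1-p)\min(V',V'')$.
\item In case {\rm(R)} at stage $k$, $V_\nu\le\one_{G_k}(pV'+(1-p)V'')$ and $0\le V'-V''\le Cd_\nu$.
\item In cases {\rm(J)} and {\rm(E)}, $V_\nu\le\lambda_\nu V'+(1-\lambda_\nu)V''$.
\item $\E\int_\T\cV_k\,dx\to0$ as $k\to\infty$.
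\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\pi_\nu\le e^{-c_0nN}$ at an initial node.

In case (W), only $\pi$ changes, and $\pi_\nu$ is the average of its values at the two children, with weight $p$ for the correct letter. In cases (S) and (R), $\pi$ does not change and \eqref{costmart} holds. In case (R) we also have $\Omega_\nu=G_k\cap\Omega_{\nu'}$ and $\Omega_{\nu'}=\Omega_{\nu''}$. So convexity of the positive part gives (ii) and the first claim of (iii). The second claim follows from $0\le V'-V''\le q_{\nu''}\le3q<3\cdot2^{m-|j|}/c_1$.

In case (J), $q-q_{\nu'}\ge c_1q\ge2^{m-|j|}\ge1-\lambda_\nu$. Hence $V_\nu\le(V'-1+\lambda_\nu)^+\le\lambda_\nu V'$. In case (E), $\pi_\nu\in\{0,1\}$. If $V_\nu>0$, then $\Dec(a)=\mu_{n+1}^*$ and this block is favourable. So $\Omega_{\nu'}$ occurs, and $V'\ge1-t_{n+1}\ge V_\nu$ by (i).

For (v), let $n$ be the epoch of stage $k$. Each node of $\cN_k$ that is not a leaf has at least $n-1$ ancestors of type (W). Thus $\sum_{k'\le k}(h_{k'}-h_{k'-1})^2\ge(n-1)\Delta^2$ on $\{\cV_k>0\}$. By orthogonality of martingale increments, this set has measure at most $(m+2)^2/(n-1)$, and $n\to\infty$ as $k\to\infty$.
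\end{proof}

The next proposition shows that the SPDE carries the lower bound $\cV_k$ from each scale to the next coarser one. The bound $V'-V''\le Cd_\nu$ is essential here, since it keeps the gradient of our barrier in the range where $g$ is affine.

\begin{proposition}\label{step}
There is $\delta_0\in(0,\frac12)$, and there is a choice of the $D_k$ and $\ell_k$, such that the following holds for all $\delta\in(0,\delta_0]$, $k\ge1/\delta$ and $\eta\ge0$. Let $u=U+v$ solve the equation in \eqref{SPDE} on $[s_k,T]$, with
\[
0\le v(s_k)\le\delta,\qquad v(s_k)\ge\delta\,(P_{s_k}\cV_k-\eta).
\]
Then $0\le v\le\delta$ on $[s_k,T]$, and $v(s_{k-1})\ge\delta\,(P_{s_{k-1}}\cV_{k-1}-\eta-\eta_k)$.
\end{proposition}

\begin{proof}
Comparison with $U$ and $U+\delta$ gives $0\le v\le\delta$. Write $D=D_k$ and $\ell=\ell_k$.

\smallskip
\emph{Step 1. The barrier.} Fix $\nu\in\cN_{k-1}$. For $\tau\in[\tau_k,\tau_k']$ define
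\[
\Phi(\tau,\theta)=\begin{cases}
V_\nu&\text{if $\nu$ is not of stage $k$},\\
V''+(V'-V'')H_{\lambda_\nu}&\text{in cases (J) and (E)},\\
V''+(V'-V'')F^+&\text{in cases (W) and (S), if }V'\ge V'',\\
V'+(V''-V')F^-&\text{in cases (W) and (S), if }V'<V'',\\
V''+(V'-V'')F&\text{in case (R)}.
\end{cases}
\]
Then $\Phi\le1$, and $\Phi$ is adapted because $\cV_k$ is $\sG_{s_k}$-measurable. In case (R), let $r(\tau)$ be as in Lemma \ref{cellR}, and work until $|r|$ reaches $1$. In the other cases put $r=0$.

Choose a smooth $\ell^{-1}$-periodic function $\Gamma$ with values in $[0,1]$ and $|\Gamma'|+|\Gamma''|\le C/D$, equal to $1$ where $\dist(\ell\theta,E_\nu^c)\le3D\ell$ and to $0$ where $\dist(\ell\theta,E_\nu^c)\ge4D\ell$. With a large constant $C_2$ depending only on $\e$, put
\[
w(\tau,\theta)=\Phi(\tau,\theta)-\Gamma\big(\varphi_{r(\tau)}(\theta)\big)-\eta-\frac{C_2}D(1+\tau).
\]
On $\{w>0\}$ we have $\Gamma\circ\varphi_r<1$, hence $\dist(x,E_\nu^c)\ge2D\ell$.

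\smallskip
\emph{Step 2. Comparison.} We apply Proposition \ref{lip}(ii) to $\underline u=U+\delta w$. Since $v\ge0$, its hypotheses need to be checked only on $\{w>0\}$.

The function $\Phi(\tau_k,\cdot)$ is the image under $P_{\tau_k}$ of a periodic step function that agrees with $\cV_k(\ell\,\cdot)$ on $E_\nu/\ell$. So \eqref{heat2} gives $\delta w(\tau_k)\le v(s_k)$ if $C_2$ is large. It remains to show that, on $\{w>0\}$,
\begin{equation}\label{need}
\text{the martingale part of $dw$ is }\delta^{-1}\ell g\,d\mathsf B,\quad\text{and its drift is at most }\tfrac12w_{\theta\theta}+\delta^{-1}\ell^2f,
\end{equation}
where $f$ and $g$ are evaluated at $z=U_x+\delta w_\theta/\ell$.

For $|r|\le1$, the first and second derivatives of $\Gamma\circ\varphi_r$ in $(r,\theta)$ are bounded by $C/D$. In the first two cases of the definition of $\Phi$, we have $f=g=0$ on $E_\nu$, and $\Phi$ solves the heat equation. So \eqref{need} holds for large $C_2$.

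In the other cases, $\zeta_\nu=1$ on $\{w>0\}$. Moreover $|V'-V''|\le Cd_\nu$, by Lemma \ref{values}(iii) in case (R), and because $d_\nu=2\Delta$ in cases (W) and (S). Requiring $D\ge1/d_\nu$, we get $|w_\theta|\le Cd_\nu$. By \eqref{slope} we can therefore fix $\delta_0$, depending only on $\e$, such that $|z/U_x-1|\le\e/3$ on the support of $b$ or of $\chi\gamma$, respectively. There $\Theta$ acts as the identity. Since $\psi_k(t)\ge|t|-e_k$ and $e_k\le\delta/D$, formulas \eqref{deff} and \eqref{defg} give
\begin{align*}
\delta^{-1}\ell^2f&\ge b|w_\theta|-C/D,&g&=0&&\text{in cases (W) and (S)},\\
\delta^{-1}\ell g&=\sqrt\alpha\,\chi\gamma\,w_\theta,&f&=0&&\text{in case (R)}.
\end{align*}
Now \eqref{need} follows for large $C_2$ from Lemma \ref{cellS}, or from Lemma \ref{cellR} and \eqref{flow}. Thus $v(s_k')\ge\delta w(\tau_k')$. In case (R) this holds on $G_k$.

\smallskip
\emph{Step 3. Averaging.} Consider a $k$-cell at distance at least $5D\ell$ from $E_\nu^c$. On it, $\Gamma\circ\varphi_r=0$. By Lemmas \ref{cellS}, \ref{cellR} and \ref{values}, the mean of $v(s_k')$ over this cell is at least
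\[
\delta\,(V_\nu-\eta-C/D).
\]
In case (R) this is also true outside $G_k$, because there $V_\nu=0$ and $v\ge0$.

The cells that are not of this kind for any $\nu\in\cN_{k-1}$ form a set $\mathcal B$ of measure at most $12n_kD\ell$. Here $n_k$ is the number of endpoints of the partition given by $\cN_{k-1}$, which does not depend on $\ell$. So the function $\bar v$ obtained by averaging $v(s_k')$ over $k$-cells satisfies
\[
\bar v\ge\delta\,(\cV_{k-1}-\eta-C/D-\one_{\mathcal B}).
\]
The coefficients vanish on $[s_k',s_{k-1}]$. Hence $v(s_{k-1})=P_tv(s_k')$, where $t=s_{k-1}-s_k'\ge s_{k-1}/2$. Apply \eqref{heat1} to $(v(s_k')-\bar v)/\delta$, and use $P_t\one_{\mathcal B}\le C|\mathcal B|/\sqrt t$ and $\|\partial_tP_t\cV_{k-1}\|_\infty\le1/t$. We obtain
\[
\frac{v(s_{k-1})}\delta\ge P_{s_{k-1}}\cV_{k-1}-\eta-\frac CD-C\,\frac{(1+n_kD)\ell}{\sqrt{s_{k-1}}}-C\,\frac{s_k'}{s_{k-1}}.
\]
The last three terms add up to less than $\eta_k$ if $D_k$ is large and then $\ell_k$ is small.
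\end{proof}

\subsection{Non-uniqueness}

We can now prove the main result of this section.

\begin{theorem}[Non-uniqueness]\label{nonunique}
For every $\e\in(0,\frac14)$ there is $C_\e$ with the following property. For all $\alpha\in(0,1)$ and $T>0$, there are deterministic $f,g\in C^\infty((0,T]\times\T\times\R)$ that satisfy \eqref{bounds} and vanish for $s\ge T/4$, and there is $h\in L^\infty(\T)$ with
\[
\osc h\le\frac{\log(1/\alpha)}{1-2\e}+C_\e,
\]
such that SPDE \eqref{SPDE} has infinitely many bounded solutions. More precisely, $U(s)=P_sh$ is a solution. For every small $\delta>0$ there is another solution $u$ with $U\le u\le U+\delta$, such that almost surely $u(s)\ne U(s)$ for arbitrarily small $s$, and such that $\PP(u(T,x)>U(T,x))>0$ for every $x$.
\end{theorem}

\begin{proof}
Take $f,g,h$ as above. The bound on $\osc h$ is \eqref{size}. Fix $\delta\in(0,\delta_0]$.

\smallskip
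\emph{Step 1. Monotone approximation.} For $k\ge1/\delta$, let $U+v^k$ be the solution on $[s_k,T]$ with
\[
v^k(s_k)=\delta\,(P_{s_k}\cV_k-\bar\eta_k)^+.
\]
By Proposition \ref{step}, $0\le v^k\le\delta$ and $v^{k+1}(s_k)\ge v^k(s_k)$. By comparison, $v^k$ increases to a limit $v$ on $(0,T]$. By Proposition \ref{lip}(i), the convergence holds in each $\mathscr H(s_k,T)$, and $u=U+v$ solves the equation on each $[s_k,T]$.

\smallskip
\emph{Step 2. The initial condition.} Recall that $0\le f\le U_x^2$ and $\int_0^T\|U_x\|_{L^2}^2ds\le\|h\|_{L^2}^2$. Testing the equation for $v^k$ with the constant $1$ gives
\[
\E\int_\T v^k(s)\,dx\le\delta\,\E\int_\T\cV_k\,dx+\int_0^s\|U_x\|_{L^2}^2\,ds'.
\]
By Lemma \ref{values}(v), it follows that $\E\|v(s)\|_{L^1}\to0$ as $s\to0$. Next, $|g(s,x,u_x)|^2\le\alpha v_x^2$, because $g$ vanishes at $z=U_x$. So It\^o's formula for $\|v\|_{L^2}^2$ on $[s_k,T]$ gives, as $k\to\infty$,
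\[
(1-\alpha)\,\E\int_0^T\|v_x\|_{L^2}^2\,ds\le\delta^2+2\delta\|h\|_{L^2}^2.
\]
We may thus let $k\to\infty$ in the weak formulation on $[s_k,s]$, and we find that $u$ satisfies \eqref{SPDE} with $u(0)=h$. With the test function $1$, this also shows that $\int_\T v(s)\,dx\to0$ almost surely. Since $0\le v\le\delta$, the paths of $u$ are $L^2$-continuous at $0$. Hence $u$ is a bounded solution.

\smallskip
\emph{Step 3. The solutions are different.} By \eqref{BC} and the Borel--Cantelli lemma, almost surely all large epochs have a favourable block. For large $n$, Lemma \ref{tree} provides an initial node $\nu$ of epoch $n$ with block $\mu_n^*$. Then $\Omega_\nu$ occurs, and $V_\nu\ge1-t_n\ge\frac12$. Let $k$ be the stage of the parent of $\nu$. Then $\nu\in\cN_k$, and $k\to\infty$ as $n\to\infty$. By \eqref{eta},
\[
\int_\T v(s_k)\,dx\ge\int_\T v^k(s_k)\,dx\ge\delta\,(\tfrac12m_\nu-\bar\eta_k)>0.
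\]
Since $f\ge0$, the function $s\mapsto\E\int_\T v(s)\,dx$ is nondecreasing, so it is positive at $T/4$. As $v(T)=P_{3T/4}v(T/4)$, we get $\PP(v(T,x)>0)>0$ for every $x$. Letting $\delta\to0$ gives infinitely many distinct solutions.
\end{proof}

\section{Application to BDSDEs and the Critical Oscillation}\label{S5}

We now pass from the SPDE to the BDSDE. The representation is that of \cite{PP94,BM}. We give a direct proof, because our generator is not Lipschitz up to the terminal time.

\begin{theorem}\label{bdsde}
Let $d=l=1$, let $f,g,h$ be as in Theorem \ref{nonunique}, and put $X_t=x+W_t$ for some $x\in\R$. Then the BDSDE
\[
Y_t=h(X_T)+\int_t^Tf(T-r,X_r,Z_r)\,dr+\int_t^Tg(T-r,X_r,Z_r)\,d\bB_r-\int_t^TZ_r\,dW_r
\]
has infinitely many bounded solutions, with distinct values of $Y_0$.
\end{theorem}

\begin{proof}
Let $u$ be a bounded solution of \eqref{SPDE}. Put $F=f(\cdot,\cdot,u_x)$ and $G=g(\cdot,\cdot,u_x)$, which lie in $L^1$ and $L^2$ of $\Omega\times(0,T)\times\T$, respectively. Denote Fej\'er means in $x$ by a superscript $n$. Each Fourier coefficient of $u(T-t)$ is a backward It\^o process driven by $B$. Apply Proposition \ref{ito} to its product with the corresponding Fourier mode evaluated at $X_t$. Summing over the modes,
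\begin{align*}
u^n(T-t,X_t)=h^n(X_T)&+\int_t^TF^n(T-r,X_r)\,dr+\int_t^TG^n(T-r,X_r)\,d\bB_r\\
&-\int_t^Tu^n_x(T-r,X_r)\,dW_r.
\end{align*}
For $r\ge T/2$, the variable $X_r$ mod $1$ is independent of $B$ and has a uniformly bounded density. For $r\le T/2$, we have $F(T-r)=G(T-r)=0$, and $u(T-r)=P_{3T/4-r}u(T/4)$ is smooth with uniformly bounded derivatives. So every term converges in $L^1(\Omega)$ as $n\to\infty$. Hence $Z_t=u_x(T-t,X_t)$ and a continuous version of $Y_t=u(T-t,X_t)$ form a bounded solution. Finally, $Y_0=u(T,x)$, and these values are distinct for a sequence $\delta\to0$ in Theorem \ref{nonunique}.
\end{proof}

\begin{definition}
The \emph{critical oscillation} $\Lambda(\alpha)$ is the supremum of all $L\ge0$ with the following property. For all $d$, $l$ and $T$, all possibly random $f(t,z)$ and $g(t,z)$ that are $C^1$ in $z$ and satisfy \eqref{class}, and all $\xi$ with $\osc\xi\le L$, BDSDE \eqref{BDSDE} has at most one bounded solution.
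\end{definition}

\begin{theorem}[Critical oscillation]\label{critical}
For all $\alpha\in(0,1)$ and $\e\in(0,\frac14)$,
\[
0<\Lambda_0(\alpha,2\sqrt\alpha)\le\Lambda(\alpha)\le\frac1{(1-\e)^3}\Big(\frac{\log(1/\alpha)}{1-2\e}+C_\e\Big).
\]
Consequently,
\[
\lim_{\alpha\to0}\frac{\Lambda(\alpha)}{\log(1/\alpha)}=1.
\]
\end{theorem}

\begin{proof}
Under \eqref{class}, Lemma \ref{maxp} confines every bounded solution to the same interval of length $\osc\xi$. Assumption \ref{A} holds with $K=1$, $k=0$ and $\kappa=2\sqrt\alpha$. So Theorem \ref{comparison} gives the lower bound.

For the upper bound, multiply the solutions of Theorem \ref{bdsde} by $K=(1-\e)^{-3}$. They then solve the equation with terminal value $Kh(X_T)$ and coefficients $Kf(\cdot,z/K)$ and $Kg(\cdot,z/K)$. These satisfy \eqref{class}, by \eqref{bounds}.

Finally, \eqref{L0b} gives $\Lambda(\alpha)\ge(1-\alpha)^2\log(1/(64\alpha))$ for $\alpha<\frac1{64}$. Let $\alpha\to0$ and then $\e\to0$.
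\end{proof}

\begin{remark}
The example of Theorem \ref{bdsde} has a bounded terminal value and coefficients that do not depend on $y$. They satisfy $|f|\le Cz^2$, $|\partial_zf|\le C|z|$, $|g|^2\le\alpha z^2$ and $|\partial_zg|^2\le\alpha$. These bounds imply the hypotheses of the comparison theorem in \cite[Section 4]{HWX}; we refer to the arXiv text. So that theorem and the stability theorem deduced from it do not hold without a further assumption. The same is true of the uniqueness assertion for the SPDE in \cite[Section 5.2]{HWX}, since our periodic solutions are Sobolev solutions in the sense used there. Theorem \ref{comparison} and Remark \ref{hom} supply assumptions under which comparison is restored. They also show that the non-uniqueness is caused by the noise: if $g$ is replaced by $0$, our example has at most one bounded solution.
\end{remark}

\section{Concluding Remarks}\label{S6}

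Uniqueness for quadratic BDSDEs with nonlinear gradient noise is a small-data property. The admissible size of the data is asymptotically $\log(1/\alpha)$ for weak noise, so Kobylanski's theorem is recovered in the limit $\alpha\to0$. The asymptotic bound is already sharp for uniformly parabolic equations in one space dimension with deterministic coefficients.

We have not determined $\Lambda(\alpha)$ for a fixed $\alpha$, nor its behaviour as $\alpha\to1$. Our examples use an initial value that is merely bounded and measurable, and coefficients that depend on $(s,x)$. It would be interesting to know whether uniqueness can fail for coefficients that depend on $z$ alone.

\end{document}
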